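\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb D}
\newcommand{\UDc}{\overline{\mathbb D}}
\newcommand{\UC}{\mathbb T}
\newcommand{\UH}{\mathbb H}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\anglim}{\angle\lim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Moduli of continuity at boundary fixed points]{Sharp moduli of continuity of one-parameter semigroups at boundary fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

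\begin{document}

\begin{abstract}
Gumenyuk proved that a one-parameter semigroup $(\phi_t)$ in the unit disk is equicontinuous at each boundary fixed point $\sigma$, locally in $t$. We determine the modulus of equicontinuity. Suppose that the Denjoy--Wolff point is placed at $0$ or $-\sigma$. Then the unrestricted modulus is at most $8$ times the radial one, and if $\sigma$ is regular, then $|\phi_t(\zeta)-\sigma|\le e\,\phi_t'(\sigma)|\zeta-\sigma|$ in the whole disk, where the factor $e$ is best possible. We also obtain sharp bounds at non-regular fixed points and at the Denjoy--Wolff point. At every regular fixed point we find the exact cluster set of the difference quotient, and hence a criterion for the existence of the unrestricted derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{one-parameter semigroup} in the unit disk $\UD$ is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\UD$ such that $\phi_0$ is the identity, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t(\zeta)\to\zeta$ as $t\to+0$. Such families arise in fractional iteration, in the theory of composition operators, in branching processes and in Loewner theory; see the monograph~\cite{BCD}. We exclude throughout the trivial semigroup, all of whose elements are the identity.

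A univalent self-map of $\UD$ can be discontinuous at a boundary fixed point, even when its angular derivative there is finite. This never happens for elements of one-parameter semigroups. The purpose of this paper is to give that fact a sharp quantitative form.

\subsection{Preliminaries}
We recall the results on which we rely.

\begin{result}[\cite{BP}]\label{RES_BP}
Every one-parameter semigroup satisfies $\partial_t\phi_t=G\circ\phi_t$, where
$$G(\zeta)=(\tau-\zeta)(1-\overline\tau\zeta)p(\zeta)$$
for a unique $\tau\in\UDc$ and a holomorphic function $p\not\equiv0$ with $\Re p\ge0$. Conversely, each such $G$ generates a one-parameter semigroup.
\end{result}

The function $G$ is the \textit{infinitesimal generator}, and $\tau$ is the \textit{Denjoy--Wolff point} (DW-point).

\begin{definition}
A point $\sigma\in\UC:=\partial\UD$ is a \textit{boundary fixed point} of $(\phi_t)$ if each $\phi_t$ has angular limit $\sigma$ at $\sigma$. It is \textit{regular} if the angular derivatives $\phi_t'(\sigma)$ are finite.
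\end{definition}

\begin{result}[\cite{CMP2004,CMP2006}]\label{RES_reg}
A point $\sigma\in\UC$ is a regular boundary fixed point if and only if $\lambda:=\anglim_{\zeta\to\sigma}G(\zeta)/(\zeta-\sigma)$ exists finitely. Then $\lambda$ is real and $\phi_t'(\sigma)=e^{\lambda t}$. At a non-regular boundary fixed point, $\phi'_t(\sigma)=\infty$ for all $t>0$.
\end{result}

If $\sigma\ne\tau$ is regular, then $\lambda>0$. A DW-point on $\UC$ is always regular, with $\lambda<0$ (\textit{hyperbolic type}) or $\lambda=0$ (\textit{parabolic type}).

\begin{result}[{Gumenyuk \cite[Theorems 3.1 and 4.1]{Gum}}]\label{RES_Gum}
The angular limits $\phi_t(\sigma)$ exist at every $\sigma\in\UC$, locally uniformly in $t$. With $\phi_t$ so extended to $\UDc$, each family $(\phi_t)_{t\in[0,T]}$ is equicontinuous at all boundary fixed points. For semigroups of hyperbolic type, $(\phi_t)_{t\ge0}$ is equicontinuous at $\tau$.
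\end{result}

\subsection{Main results}
Continuity at boundary fixed points was first proved for $\tau\in\UD$ by Contreras, D\'\i az-Madrigal and Pommerenke~\cite{CMP2004}. The qualitative theory has since been developed in~\cite{BG} and \cite[Chapters 11--13]{BCD}. The closest quantitative result known to us is the estimate $\sup_\UD|\phi_t(\zeta)-\zeta|=O(\sqrt t\,)$ of Contreras, G\'omez-Cabello and Rodr\'\i guez-Piazza~\cite{CGR}. Like the results on orbits in~\cite{BCZ,BZ}, it concerns the dependence on $t$. For univalent self-maps with two regular boundary fixed points, the value region at a given interior point was found in~\cite{GP}. We are not aware of an earlier rate in Theorem~\ref{RES_Gum}.

Our main result, Theorem~\ref{TH_main}, gives such a rate at every boundary fixed point $\sigma$. For $\sigma\neq\tau$, the unrestricted modulus of equicontinuity is comparable to the radial one, uniformly over all semigroups, times and scales. At regular fixed points, including $\tau$, we obtain global Lipschitz bounds with the best constants. At non-regular fixed points the modulus can decay arbitrarily slowly. There we express it through the generator, asymptotically up to the best possible factor
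\begin{equation}\label{EQ_kappa}
\kappa=3.5911\ldots,\qquad\text{the root of}\quad \log\kappa=1+1/\kappa .
\end{equation}

The paper~\cite[\S1.2]{Gum} also considers a question of Casavecchia: does the difference quotient of $\phi_t$ have an unrestricted limit at $\sigma$? It is observed there that an accumulation of other fixed points can prevent this. Theorem~\ref{TH_cluster} answers the question completely for regular $\sigma$. The cluster set of the quotient is a real segment, which can be read off from the image of the K\oe nigs function. At a parabolic DW-point it is always the single point~$1$.

Section~\ref{S_half} transfers the problem to the half-plane. Section~\ref{S_disp} contains the main tool, Theorem~\ref{TH_disp}: a trajectory reaches each level line of the real part of the K\oe nigs function within $\kappa$ times the shortest possible distance. The two theorems are stated and proved in Section~\ref{S_main}, and sharpness is shown in Section~\ref{S_ex}.

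The lifting to the half-plane, the use of the Nevanlinna representation and the monotonicity in~\eqref{EQ_P} are taken from~\cite{Gum}. Averaging the derivative over a chord, as in Lemma~\ref{LM_chord}, is the classical Noshiro--Warschawski device~\cite[p.\,47]{Duren}.

\section{Passing to the half-plane}\label{S_half}

Let $\UH:=\{z:\Im z>0\}$. By Theorem~\ref{RES_BP}, the one-parameter semigroups $(\psi_t)$ in $\UH$ with DW-point $\infty$ are generated exactly by the holomorphic functions $g\not\equiv0$ with $\Im g\ge0$. A primitive $H$ of $1/g$ is called a \textit{K\oe nigs function}. It is univalent and satisfies $H\circ\psi_t=H+t$. Since $\Im H'\le0$, we have the Nevanlinna representation
\begin{equation}\label{EQ_Nev}
H'(z)=a-bz+\int_\Real\Big(\frac1{z-s}+\frac{s}{1+s^2}\Big)d\nu(s),
\end{equation}
where $a\in\Real$, $b\ge0$, $\nu\ge0$ and $\int(1+s^2)^{-1}d\nu<\infty$. Put $U:=\Re H$. For $z=x+iy$,
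\begin{equation}\label{EQ_P}
\frac{\partial U}{\partial y}=-\Im H'(z)=yP(z)\ge0,\qquad P(z):=b+\int_\Real\frac{d\nu(s)}{|z-s|^2}.
\end{equation}
In particular, $U$ is bounded above on bounded sets. Either $P\equiv0$ and the $\psi_t$ are real translations, or $\Im\psi_t(z)>\Im z$ for all $t>0$. By \cite[Proposition~3.6]{Gum}, the origin is a boundary fixed point of $(\psi_t)$ if and only if $U(ir)\to-\infty$ as $r\to+0$.

Now let $\sigma$ be a boundary fixed point of a semigroup $(\phi_t)$ in $\UD$. We associate with it a semigroup $(\psi_t)$ as above.

\smallskip
\textit{Case $\sigma=\tau$.} Rotate so that $\tau=1$ and conjugate by $z=i(1+\zeta)/(1-\zeta)$. Then $g(z)=(z+i)G(\zeta)/(1-\zeta)$, and
\begin{equation}\label{EQ_DW}
\frac{\phi_t(\zeta)-1}{\zeta-1}=\frac{z+i}{\psi_t(z)+i},\qquad
P(i)=\Re\frac1{2G(0)},\qquad
\anglim_{z\to\infty}\frac{g(z)}{z}=-\lambda.
\end{equation}

\textit{Case $\sigma\ne\tau$.} Conjugating by an automorphism of $\UD$, we arrange that $\sigma=1$ and $\tau\in\{0,-1\}$. Put
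$$E(z):=e^{iz}\ \text{ if }\tau=0,\qquad E(z):=\frac{2i-z}{2i+z}\ \text{ if }\tau=-1.$$
Then $g:=(G\circ E)/E'$ satisfies $\Im g\ge0$ and generates a semigroup with $E\circ\psi_t=\phi_t\circ E$; cf.\ \cite[Proposition~2.1]{Gum}. Since $\anglim_{z\to0}zH'(z)=\nu(\{0\})$, Theorem~\ref{RES_reg} shows that $\nu(\{0\})=1/\lambda$ if $\sigma$ is regular, and $\nu(\{0\})=0$ otherwise.

We have $|E'|\le1$ in $\UH$, so $|1-E(z)|\le|z|$. The branch $L$ of $E^{-1}$ with $L(1)=0$ is
\begin{equation}\label{EQ_L}
L(\zeta)=i\sum_{k\ge1}c_k(1-\zeta)^k,\qquad|1-\zeta|<1,
\end{equation}
where $c_k=1/k$ or $c_k=2^{1-k}\le 1/k$, respectively. The next lemma lets us return to the disk without losing sharp constants.

\begin{lemma}\label{LM_transfer}
Let $z,w\in\UH$ satisfy $\Im w\ge\Im z$ and $|w|\le K|z|$, where $K\ge1$. If $\tau=0$, suppose also that $|\Re z|\le\pi$. Then $|1-E(w)|\le K|1-E(z)|$.
\end{lemma}

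\begin{proof}
For $\tau=-1$ this follows from $4|1-E(z)|^{-2}=1+4(1+\Im z)|z|^{-2}$.

Let $\tau=0$. By periodicity and symmetry we may assume that $\Re z,\Re w\in[0,\pi]$. For $0\le x\le\pi$, regard
$$f:=|1-E(x+iy)|^2=1+e^{-2y}-2e^{-y}\cos x=4e^{-y}\big(\sinh^2\tfrac y2+\sin^2\tfrac x2\big)$$
as a function of $y$ and $\varrho:=x^2+y^2$. The number $c:=(\sin x)/x\in[0,1]$ satisfies $\cos x\le c$ and $cx^2\le4\sin^2(x/2)$. Hence
$$0\le\frac{\partial f}{\partial\varrho}=ce^{-y}\le\frac f\varrho,\qquad
\frac{\partial f}{\partial y}=2e^{-y}(\cos x-cy-e^{-y})\le0 .$$
Join $z$ to $w$ by the path that is a straight segment in the coordinates $(x^2,y^2)$. Along it $y$ is non-decreasing and $\varrho$ is monotone. Therefore $f(w)/f(z)\le\max\{1,|w/z|^2\}\le K^2$.
\end{proof}

\section{Displacement estimates in the half-plane}\label{S_disp}

\subsection{Statement of results}
In this section $(\psi_t)$ is any one-parameter semigroup in $\UH$ with DW-point $\infty$. Let
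$$d_t(z):=\inf\{|\xi-z|:\ \xi\in\UH,\ U(\xi)\ge U(z)+t\}.$$

\begin{theorem}\label{TH_disp}
For all $z\in\UH$ and $t\ge0$,
$$d_t(z)\le|\psi_t(z)-z|\le\kappa\,d_t(z).$$
The constant $\kappa$, defined in~\eqref{EQ_kappa}, is best possible.
\end{theorem}

\begin{proposition}\label{PR_radial}
If $z\in\UH$, $|z|\le r$ and $t\ge0$, then $|\psi_t(z)|\le C_0|\psi_t(ir)|$, where $C_0:=1+\kappa\sqrt{5/2}<6.7$.
\end{proposition}

For $q>0$ put $\Lambda(q):=\log q+1/q-1$. This function decreases from $+\infty$ to $0$ on $(0,1]$ and increases to $+\infty$ on $[1,+\infty)$.

\begin{proposition}\label{PR_Lambda}
For all $z\in\UH$ and $t\ge0$,
$$\nu(\{0\})\,\Lambda\Big(\Big|\frac{\psi_t(z)}z\Big|\Big)\le t,\qquad
P(i)\,\Lambda\Big(\Big|\frac{\psi_t(z)+i}{z+i}\Big|\Big)\le t.$$
\end{proposition}

\subsection{Two lemmas. Proofs of the estimates}
For $x\in\Complex\setminus(-\infty,-1]$ define
$$k(x):=|x|^2\int_0^1\frac{u\,du}{|1+ux|^2}.$$

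\begin{lemma}\label{LM_chord}
Let $D:=\psi_t(z)-z$. Then
$$t\ge|D|^2\int_0^1uP(z+uD)\,du=\frac b2|D|^2+\int_\Real k\Big(\frac D{z-s}\Big)d\nu(s).$$
\end{lemma}

\begin{proof}
We may assume that $t>0$ and $P\not\equiv0$, so that $\Im D>0$. Taking imaginary parts in $t/D=\int_0^1H'(z+uD)\,du$ gives
$$\frac{t\Im D}{|D|^2}=\int_0^1(\Im z+u\Im D)P(z+uD)\,du.$$
Drop the term $\Im z$ and divide by $\Im D$.
\end{proof}

\begin{lemma}\label{LM_kernel}
If $x\in\Complex\setminus(-\infty,-1]$ and $\gamma\in\Complex$, $|\gamma|\le1/\kappa$, then, with the principal logarithm,
\begin{equation}\label{EQ_kernel}
\log|1+\gamma x|-\Re\big(\gamma\log(1+x)\big)\le(1-\Re\gamma)\,k(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps:=1/\kappa<1/3$ and $\eta:=1-\eps^2>8/9$. By continuity and conjugation we may assume that $\Im x>0$. Let $\theta:=\arg(1+x)\in(0,\pi)$ and
$$Z:=\theta/\Im x>0,\qquad W:=Z(1+x)=p+i\theta,\qquad \Xi:=Z(1+\gamma x),$$
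where $p=\theta\cot\theta$. Note that $p\le1\le|W|$ and $|W|+p=\theta\cot(\theta/2)\le2$.

The number $c:=\log(1+x)-Zx$ is real. Taking imaginary parts in $c/x=\int_0^1(1+ux)^{-1}du-Z$ shows that $c=k(x)$. Substituting $\log(1+x)=k(x)+Zx$, we see that \eqref{EQ_kernel} is equivalent to
\begin{equation}\label{EQ_goal}
|\Xi|\le|W|e^{v},\qquad\text{where } v:=\Re\Xi-p.
\end{equation}
The hypothesis on $\gamma$ says that $|\Xi-Z|\le\eps|W-Z|$, that is,
\begin{equation}\label{EQ_disk}
|\Xi|^2\le\eps^2|W|^2+2Z(\eta p+v)-\eta Z^2.
\end{equation}

\textit{Case 1: $\eta p+v\le0$.} Then $|\Xi|\le\eps|W|$, and so
$$-v\le p+\eps|W|\le\tfrac12(1+\eps)(|W|+p)\le1+\eps=-\log\eps.$$
Thus $e^v\ge\eps$, and \eqref{EQ_goal} follows.

\textit{Case 2: $\eta p+v>0$.} Maximizing the right-hand side of \eqref{EQ_disk} over $Z$, we get
\begin{equation}\label{EQ_hyp}
|\Xi|^2\le\eps^2\theta^2+p^2+2pv+v^2/\eta.
\end{equation}
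If $v\ge0$, this is at most $|W|^2(1+2v+2v^2)\le|W|^2e^{2v}$. If $v<0$, then $0<p\le1$, and $y:=-v/p$ satisfies $-v\le y<1$. We have $\eps^2\le e^{-2}\le e^{-2y}$ and
$$e^{-2y}-1+2y=4y^2\int_0^1(1-u)e^{-2yu}du\ge(1+e^{-2})y^2\ge y^2/\eta.$$
Hence the right-hand side of \eqref{EQ_hyp} is at most $(\theta^2+p^2)e^{-2y}\le|W|^2e^{2v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_disp}]
Let $t>0$, $w:=\psi_t(z)$ and $D:=w-z$. The lower bound holds because $U(w)=U(z)+t$. For the upper bound, let $\xi=z+\gamma D\in\UH$ with $|\gamma|\le1/\kappa$, and put $x_s:=D/(z-s)$. The expression $H(\xi)-H(z)-\gamma\big(H(w)-H(z)\big)$ vanishes for affine $H$. So \eqref{EQ_Nev} gives
\begin{multline*}
U(\xi)-U(z)-t\Re\gamma=\frac b2\Re\big(\gamma(1-\gamma)D^2\big)\\
+\int_\Real\Big[\log|1+\gamma x_s|-\Re\big(\gamma\log(1+x_s)\big)\Big]d\nu(s).
\end{multline*}
Since $|\gamma|<1/3$, we have $|\gamma(1-\gamma)|\le1-\Re\gamma$. By Lemmas~\ref{LM_kernel} and~\ref{LM_chord}, the right-hand side is at most $(1-\Re\gamma)t$. Thus $U(\xi)\le U(z)+t$. By the maximum principle the inequality is strict for $|\gamma|<1/\kappa$, whence $d_t(z)\ge|D|/\kappa$. Sharpness is shown in Example~\ref{EX_ext}.
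\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR_radial}]
Put $w:=\psi_t(ir)$, $R:=|w|\ge r$, $x:=\Re z$, $p:=\Re w$, and
$$Q:=2R^2-r^2+4(xp)_+,$$
where $c_+:=\max\{c,0\}$. Since $Q>(x+p)^2$, there is $\xi\in\UH$ with $\Re\xi=x+p$ and $|\xi|^2=Q$. We claim that
\begin{equation}\label{EQ_four}
U(\xi)+U(ir)-U(w)-U(z)\ge0.
\end{equation}
The real constants in~\eqref{EQ_Nev} contribute nothing to this sum, because $\Re(\xi+ir-w-z)=0$. The term $-bz$ contributes
$$\tfrac b2\big(R^2-|z|^2+4(xp)_+-4xp\big)\ge0.$$
Finally, for $s\in\Real$, the bound $|z-s|^2\le s^2-2xs+r^2$ gives
\begin{multline*}
|\xi-s|^2|ir-s|^2-|w-s|^2|z-s|^2\\
\ge(R^2-r^2)(s^2+2xs+r^2)+4(xp)_+(s^2+r^2)-4xps^2\ge0,
\end{multline*}
so the contribution of $\nu$ is non-negative too. This proves~\eqref{EQ_four}, which means that $U(\xi)\ge U(z)+t$. Therefore
$$d_t(z)^2\le|\xi-z|^2\le Q-2x(x+p)+r^2=2R^2+2|xp|-2x^2\le\tfrac52R^2.$$
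By Theorem~\ref{TH_disp}, $|\psi_t(z)|\le r+\kappa\,d_t(z)\le C_0R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR_Lambda}]
If $q=|1+x|$, then $|x|\ge|q-1|$ and $|1+ux|\le1+u(q-1)$ for $u\in[0,1]$. Hence $k(x)\ge k(q-1)=\Lambda(q)$, and the first inequality follows from Lemma~\ref{LM_chord}.

For $\xi\in\UH$ we have $|\xi-s|^2\le(1+|\xi|^2)(1+s^2)\le|\xi+i|^2(1+s^2)$, so $P(\xi)\ge P(i)|\xi+i|^{-2}$. The same lemma now gives $t\ge P(i)\,k\big(D/(z+i)\big)$, and the second inequality follows.
\end{proof}

\section{Unrestricted approach to boundary fixed points}\label{S_main}

\subsection{Main Theorem}
Let $\sigma$ be a boundary fixed point of $(\phi_t)$. For $T>0$ and $0<\delta<1$, the modulus of equicontinuity and its radial counterpart are
\begin{align*}
\omega(T,\delta)&:=\sup\{|\phi_t(\zeta)-\sigma|:\ 0\le t\le T,\ \zeta\in\UDc,\ |\zeta-\sigma|<\delta\},\\
\omega_0(T,\delta)&:=\max\{|\phi_t((1-\delta)\sigma)-\sigma|:\ 0\le t\le T\}.
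\end{align*}
If $\sigma\ne\tau$, let $F$ be a primitive of $1/G$ in the part of $\UD$ near $\sigma$. For small $\delta$ put
\begin{align*}
B(\delta)&:=\sup\{\Re F(\zeta):\ \zeta\in\UD,\ |\zeta-\sigma|<\delta\},\\
\rho(T,\delta)&:=\inf\{r>0:\ B(r)\ge B(\delta)+T\}.
\end{align*}
Finally, for $x\ge0$ define $K(x)\ge1$ and $M(x)\ge1$ by
$$\log K+1/K-1=x,\qquad M-1-\log M=x.$$
Then $K(x)<e^{1+x}$, $K(x)e^{-x}\to e$ as $x\to+\infty$, and $M(x)\le1+x+\sqrt{2x}$.

\begin{theorem}\label{TH_main}
Let $(\phi_t)$ be a one-parameter semigroup in $\UD$ with DW-point $\tau$, and let $\sigma$ be a boundary fixed point. If $\sigma\ne\tau$, conjugate by an automorphism of $\UD$ so that $\tau\in\{0,-\sigma\}$.
\begin{itemize}
\item[(A)] If $\sigma\ne\tau$, then for all $T>0$ and $0<\delta<1$,
$$\omega_0(T,\delta)\le\omega(T,\delta)\le8\,\omega_0(T,\delta).$$
\item[(B)] If $\sigma\ne\tau$ is regular and $\phi_t'(\sigma)=e^{\lambda t}$, then for all $\zeta\in\UDc$ and $t\ge0$,
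$$|\phi_t(\zeta)-\sigma|\le K(\lambda t)\,|\zeta-\sigma|\le e\,\phi_t'(\sigma)\,|\zeta-\sigma|.$$
\item[(C)] If $\sigma$ is non-regular, then for each $T>0$, as $\delta\to+0$,
$$\rho(T,\delta)\le\omega(T,\delta)\le(\kappa+o(1))\,\rho(T,\delta).$$
\item[(D)] If $\sigma=\tau$ and $(\phi_t)$ does not consist of parabolic automorphisms, then $\beta:=\frac12\Re(\tau/G(0))>0$, and for all $\zeta\in\UDc$ and $t\ge0$,
$$|\phi_t(\zeta)-\tau|\le M(t/\beta)\,|\zeta-\tau|.$$
For semigroups of hyperbolic type, moreover,
$$\lim_{\zeta\to\tau}\ \sup_{t\ge0}\frac{|\phi_t(\zeta)-\tau|}{|\zeta-\tau|}=1.$$
\end{itemize}
The constants $K(\lambda t)$ and $M(t/\beta)$ are best possible for all values of their arguments. So are $e$ in~{\rm(B)} and $\kappa$ in~{\rm(C)}.
\end{theorem}

We do not claim that the constant $8$ is optimal.

Next we describe the first-order behaviour at a regular fixed point with $\lambda\ne0$. Let $H$ be as in Section~\ref{S_half} and $\Omega:=H(\UH)$. For $\tau\in\UC$ this is the usual K\oe nigs domain of $(\phi_t)$. Put $\sigma_*:=0$ if $\sigma\ne\tau$, and $\sigma_*:=\infty$ if $\sigma=\tau$. We check below that $y_0:=\lim_{r\to\sigma_*}\Im H(ir)$ exists finitely. Since $\Omega+t\subset\Omega$ for $t\ge0$, we can write
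$$\Omega=\{x+iy:\ x>\chi(y)\},\qquad\chi:\Real\to[-\infty,+\infty].$$
Let $\chi^*(y)$ be the supremum of $\chi$ on the closed interval with endpoints $y_0$ and $y$.

\begin{definition}
The \textit{delay} at $\sigma$ is
$$\Delta:=\lim_{N\to+\infty}\sup\{\chi^*(y)-\chi(y):\ N<\pm\chi^*(y)<+\infty\}\in[0,+\infty].$$
Here the sign is $+$ if $\sigma=\tau$ and $-$ otherwise, and $\sup\emptyset:=0$.
\end{definition}

Thus $\Delta$ is the limiting depth of the horizontal pockets of $\Omega$ at the end that corresponds to $\sigma$.

\begin{theorem}\label{TH_cluster}
Let $\sigma$ be a regular boundary fixed point with $\phi_t'(\sigma)=e^{\lambda t}$, and let $q_t(\zeta):=(\phi_t(\zeta)-\sigma)/(\zeta-\sigma)$.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $q_t(\zeta)\to1$ as $\UD\ni\zeta\to\sigma$, locally uniformly in $t$.
\item[(ii)] If $\lambda\ne0$, then the unrestricted cluster set of $q_t$ at $\sigma$ is
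$$\{e^{\lambda s}:\ (t-\Delta)_+\le s\le t\}.$$
\end{itemize}
In both cases $\omega(T,\delta)/\delta\to\max\{1,\phi_T'(\sigma)\}$ as $\delta\to+0$. The unrestricted derivative of $\phi_t$ at $\sigma$ exists for some, and then for all, $t>0$ if and only if $\lambda=0$ or $\Delta=0$.
\end{theorem}

Both theorems are proved in Section~\ref{SS_proof}.

\subsection{The K\oe nigs function near a regular fixed point}
We treat the parabolic case first.

\begin{proposition}\label{PR_par}
If $\sigma=\tau$ and $\lambda=0$, then $\psi_t(z)/z\to1$ as $\UH\ni z\to\infty$, locally uniformly in $t$.
\end{proposition}

\begin{proof}
Suppose first that $b=0$ and $\nu(\Real)<\infty$. Then $H'(z)=a_0+\int(z-s)^{-1}d\nu(s)$ with $a_0\in\Real$, and $a_0\ne0$ by~\eqref{EQ_DW}. For $l>0$ let $\xi:=z+l(i+\operatorname{sgn}a_0)$. Then $|z-s|\le(1+\sqrt2)|\xi-s|$ for all real $s$, so
$$U(\xi)-U(z)\ge|a_0|\,l-\nu(\Real).$$
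By Theorem~\ref{TH_disp}, $|\psi_t(z)-z|\le\sqrt2\,\kappa\,(t+\nu(\Real))/|a_0|$, which suffices.

Otherwise, $|\xi|^2P(\xi)\ge b|\xi|^2+\frac14\nu([-|\xi|,|\xi|])\to\infty$ as $\xi\to\infty$. Fix $T>0$ and $0<\theta<1/2$. If $|\psi_t(z)-z|=\theta|z|$ for some $t\le T$, then Lemma~\ref{LM_chord} gives
$$T\ge\frac{\theta^2}8\inf_{|\xi|\ge|z|/2}|\xi|^2P(\xi).$$
This is impossible for large $|z|$. By continuity in $t$, for such $z$ we have $|\psi_t(z)-z|<\theta|z|$ on $[0,T]$.
\end{proof}

For the rest of this subsection let $\lambda\ne0$ and $m:=1/|\lambda|$. Then
\begin{equation}\label{EQ_m}
\anglim_{z\to\sigma_*}zH'(z)=m.
\end{equation}
To see that $y_0$ exists, note that $\frac d{dy}\Im H(iy)=\Re H'(iy)$. This function is integrable near $0$ by~\eqref{EQ_Nev}, since
$$\int_0^1\Big|\frac s{1+s^2}-\frac s{y^2+s^2}\Big|dy\le\frac{\pi/2}{1+s^2}.$$
If $\sigma_*=\infty$, then $y^2P(iy)\to m$ by~\eqref{EQ_m}, so $b=0$ and $\nu(\Real)=m$. Using \eqref{EQ_m} again, we get $H'(z)=\int(z-s)^{-1}d\nu(s)$, and hence $\int_0^\infty|\Re H'(iy)|\,dy\le\pi m/2$.

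Define
$$X(z):=\max\{U(z),\chi^*(\Im H(z))\},\qquad\ell(z):=X(z)-U(z)\ge0.$$
Two properties are immediate from the definitions.
\begin{itemize}
\item[(X1)] If a path $\Gamma\subset\UH$ joins $z$ to a point where $\Im H=y_0$, then $X(z)\le\max_\Gamma U$.
\item[(X2)] If $c>X(z)$, then $\Omega$ contains the broken line with vertices $H(z)$, $c+i\Im H(z)$ and $c+iy_0$.
\end{itemize}

The next proposition says that a point $z$ near $\sigma_*$ waits for the time $\ell(z)$ and then follows the linearized flow. Part~(a) is in the spirit of classical results on the boundary behaviour of conformal maps of strip domains, cf.~\cite{RW}.

\begin{proposition}\label{PR_delay}
The following hold as $\UH\ni z\to\sigma_*$.
\begin{itemize}
\item[(a)] $X(z)-U(i|z|)\to0$.
\item[(b)] $\psi_t(z)/z-\exp\big((t-\ell(z))_+/m\big)\to0$ locally uniformly in $t$.
\item[(c)] $\limsup\ell(z)=\Delta$.
\item[(d)] If $\sigma_*=\infty$, then $\inf_{t\ge0}|\psi_t(z)/z|\to1$.
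\end{itemize}
\end{proposition}

\begin{proof}
Take any sequence $z_n\to\sigma_*$. We pass to subsequences freely. Put $r_n:=|z_n|$ and assume that $\hat z_n:=z_n/r_n\to\hat z$. The semigroups $\psi^n_t(z):=\psi_t(r_nz)/r_n$ have K\oe nigs functions
$$H_n(z):=H(r_nz)-U(ir_n)-iy_0.$$
By~\eqref{EQ_m}, $H_n(z)\to m\log(z/i)$ locally uniformly in $\UH$. By Hurwitz's theorem, for each $c\in\Real$ the point $p_n(c):=H_n^{-1}(c)$ is defined for large $n$ and tends to $ie^{c/m}$. Write $U_n:=\Re H_n$.

\smallskip
\textit{Step 1. Three properties of $U_n$.} Let $\UH\ni\xi_n\to\xi\in\Complex\setminus\{0\}$.
\begin{itemize}
\item[(F1)] $\limsup U_n(\xi_n)\le m\log|\xi|$.
\item[(F2)] If $s_n\ge0$ and $\limsup(U_n(\xi_n)+s_n)\le m\log|\xi|$, then $\psi^n_{s_n}(\xi_n)\to\xi$.
\item[(F3)] Let $I\subset\Real\setminus\{0\}$ be a non-degenerate compact interval and $c<m\log\operatorname{dist}(0,I)$. For large $n$ there is $x_n\in I$ such that $U_n(x_n+iy)>c$ for all $y>0$.
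\end{itemize}
For (F1), use $U_n(\xi_n)\le U_n(\xi_n+i\delta)$ and let first $n\to\infty$, then $\delta\to0$.

For (F2), note that $|\xi+i\delta|>|\xi|$, so $U_n(\xi+i\delta)\ge U_n(\xi_n)+s_n$ for large $n$. Theorem~\ref{TH_disp} gives $\limsup|\psi^n_{s_n}(\xi_n)-\xi_n|\le\kappa\delta$ for every $\delta>0$.

For (F3), the values $\partial_yU_n(i)$ are bounded. So \eqref{EQ_P}, applied to $H_n$, gives $\int_I\partial_yU_n(x+iy)\,dx\le C$ for $0<y\le1$, with $C$ independent of $n$ and $y$. Integrating over $0<y<\delta$, we find $x_n\in I$ with
$$\inf_{y>0}U_n(x_n+iy)\ge U_n(x_n+i\delta)-C\delta/|I|.$$
Now fix $\delta$ small and take $n$ large.

\smallskip
\textit{Step 2. Proof of (a).} Join $\hat z_n$ to $i$ along the unit circle, and $i$ to $p_n(0)$ by a segment. By (X1) and (F1), $\limsup(X(z_n)-U(ir_n))\le0$.

Suppose that $X(z_n)-U(ir_n)<c<0$ for all $n$. Put $s_n:=c-U_n(\hat z_n)>0$ and $w_n:=\psi^n_{s_n}(\hat z_n)$. By (F2), $w_n\to\hat z$. Since $U_n(w_n)=c\neq0$, the point $\hat z$ is not in $\UH$, so $\hat z=\pm1$. By (X2), $w_n$ is joined to $p_n(c)$ by a path on which $U_n=c$. Choose a compact interval $I$ strictly between $e^{c/m}\hat z$ and $\hat z$. For large $n$ the path meets every vertical half-line over $I$, which contradicts~(F3).

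\smallskip
\textit{Step 3. Proof of (b).} Let $t_n\to t<\infty$ and $\ell(z_n)\to l\in[0,+\infty]$. By (a), $U_n(\hat z_n)\to-l$. By Proposition~\ref{PR_Lambda}, the arcs $\Gamma_n:=\{\psi^n_s(\hat z_n):0\le s\le t_n\}$ lie in a fixed annulus $C^{-1}\le|z|\le C$. Assume that $w_n:=\psi^n_{t_n}(\hat z_n)\to w$. We must show that $w=\hat z\exp((t-l)_+/m)$.

If $t\le l$, this follows from (F2). Let $t>l$ and $R:=e^{(t-l)/m}>1$. Since $U_n(w_n)\to m\log R$, (F1) gives $|w|\ge R$. If $|w|>R$, choose $\xi_n\in\Gamma_n$ with $|\xi_n|=R$ and $\xi_n\to\xi$. Then (F2) gives $w=\xi$, a contradiction. Hence $|w|=R$.

It remains to show that $w/\hat z>0$. The generators $1/H_n'$ tend to $z/m$ locally uniformly in $\UH$. If the arcs $\Gamma_n$ have a limit point in $\UH$, we apply continuous dependence for ordinary differential equations in both time directions. It shows that a subsequence of the arcs converges to a segment of a ray from the origin, so $w/\hat z>0$. Otherwise the arcs approach $\Real$ uniformly. They are connected and stay in the annulus, so $\hat z$ and $w$ are real and have the same sign.

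\smallskip
\textit{Step 4. Proof of (c).} Let $y\in\Real$. At points with $\Im H(z)=y$ and $\ell(z)>0$ we have $X(z)=\chi^*(y)$, and this number is finite by (X1). Conversely, if $\chi^*(y)$ is finite, the values of $\ell$ at these points fill the interval $(0,\chi^*(y)-\chi(y))$. So it suffices to prove that $z\to\sigma_*$ if and only if $X(z)\to\pm\infty$, with the sign as in the definition of $\Delta$.

The ``only if'' part follows from (a), because $U(ir)\sim m\log r$. For $\sigma_*=\infty$ the converse holds because, by (X1), $X$ is bounded above on bounded sets.

Let $\sigma_*=0$. By (F3) with $I=\pm[1,2]$, there are arbitrarily small rectangles $\Pi=(x_-,x_+)\times(0,y)$, $x_-<0<x_+$, such that $c_0:=\inf_{\UH\cap\partial\Pi}U>-\infty$. For large $n$ the point $p:=r_np_n(0)$ lies in $\Pi$, and $H(p)=c+iy_0$ with $c<c_0$. If $X(z)<c$, then by (X2) the point $z$ is joined to $p$ by a path on which $U\le c$. Hence $z\in\Pi$.

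\smallskip
\textit{Step 5. Proof of (d).} If (d) fails, we can choose $z_n\to\infty$, $s_n\ge0$ and $\theta\in(0,1)$ with $|\psi^n_{s_n}(\hat z_n)|=\theta$. By (F1), $\limsup(U_n(\hat z_n)+s_n)\le m\log\theta<0$. Then (F2) gives $\psi^n_{s_n}(\hat z_n)\to\hat z$, contrary to $|\hat z|=1$.
\end{proof}

\subsection{Proof of Theorems~\ref{TH_main} and~\ref{TH_cluster}}\label{SS_proof}
We may assume that $\sigma=1$. Boundary values are radial limits, so it suffices to consider $\zeta\in\UD$.

\begin{proof}[Proof of Theorem~\ref{TH_main}]
(A) The lower bound is clear. The upper bound is trivial if $\omega_0:=\omega_0(T,\delta)\ge1/4$, so assume that $\omega_0<1/4$. Put $ir:=L(1-\delta)$. By uniqueness of lifts, $\psi_t(ir)=L(\phi_t(1-\delta))$ for $t\le T$. Hence, by~\eqref{EQ_L},
$$|\psi_t(ir)|\le-\log(1-\omega_0)\le1.16\,\omega_0.$$
If $|\zeta-1|<\delta$, then $|L(\zeta)|\le r$, again by~\eqref{EQ_L}. Proposition~\ref{PR_radial} gives
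$$|\phi_t(\zeta)-1|\le|\psi_t(L(\zeta))|\le6.7\cdot1.16\,\omega_0<8\,\omega_0.$$

(B) Since $\nu(\{0\})=1/\lambda$, Proposition~\ref{PR_Lambda} gives $|\psi_t(z)|\le K(\lambda t)|z|$ in $\UH$. Write $\zeta=E(z)$, with $|\Re z|\le\pi$ if $\tau=0$, and apply Lemma~\ref{LM_transfer}.

(C) We may take $F=H\circ L$, so $B(\delta)$ is finite. Abbreviate $\omega:=\omega(T,\delta)$ and $\rho:=\rho(T,\delta)$. By Theorem~\ref{RES_Gum}, $\omega\to0$ as $\delta\to0$. For small $\delta$ and $|\zeta-1|<\delta$ we therefore have $F(\phi_T(\zeta))=F(\zeta)+T$. Hence $\rho\le\omega$.

Let $r>\rho$ and $|\zeta-1|<\delta$. By the maximum principle $\Re F(\zeta)<B(\delta)$. So there is $\zeta'\in\UD$ with $|\zeta'-1|<r$ and $\Re F(\zeta')>\Re F(\zeta)+T$. By Theorem~\ref{TH_disp}, for $t\le T$,
$$|\phi_t(\zeta)-1|\le|\psi_t(L(\zeta))|\le|L(\zeta)|+\kappa|L(\zeta')-L(\zeta)|.$$
Letting $r\to\rho$, we obtain $\omega\le(1+o(1))\big(\kappa\rho+(1+\kappa)\delta\big)$. Finally, $\delta=o(\omega)$ because $\phi_T'(1)=\infty$.

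(D) By~\eqref{EQ_DW}, $\beta=P(i)$, and this number vanishes only if the $\psi_t$ are real translations. The two assertions follow from~\eqref{EQ_DW} together with Propositions~\ref{PR_Lambda} and~\ref{PR_delay}(d), respectively.

Sharpness is proved in Examples~\ref{EX_ext} and~\ref{EX_kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_cluster}]
By Theorem~\ref{RES_Gum}, a conformal change of coordinate near $\sigma$ multiplies $q_t$ by $1+o(1)$, locally uniformly in $t$. So (i) follows from Proposition~\ref{PR_par} and~\eqref{EQ_DW}. For $\lambda\ne0$, Proposition~\ref{PR_delay}(b) gives
\begin{equation}\label{EQ_q}
q_t(\zeta)=\exp\big(\lambda(t-\ell(z))_+\big)+o(1)
\end{equation}
locally uniformly in $t$, where $z\to\sigma_*$ is the point of $\UH$ corresponding to $\zeta$. By parts (a) and (c) of that proposition, $\ell(ir)\to0$ and $\limsup\ell(z)=\Delta$. Thus the cluster set lies in the stated segment and contains both endpoints. It is connected, so it is the whole segment.

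The asymptotics of $\omega$ follow from (i) and~\eqref{EQ_q}; for the lower bound take $\zeta$ on the radius and $t\in\{0,T\}$. The last assertion follows from (i) and~(ii).
\end{proof}

\section{Examples}\label{S_ex}

\subsection{Sharpness of the constants}

\begin{example}\label{EX_ext}
Let $H(z):=m(\log z-z/R)$ with $m,R>0$. Then $\nu(\{0\})=P(i)=m$. The generator is holomorphic and real on $(0,R)\cup(R,+\infty)$, and a point $x$ of this set flows to $R$ in time $H(R)-H(x)=m\Lambda(R/x)$. Hence, for each $t>0$, there are points $z\in\UH$ arbitrarily close to $R/K(t/m)$ with $\psi_t(z)$ arbitrarily close to $R$. The same holds near $RM(t/m)$.

Transfer the semigroup to $\UD$ by the M\"obius map $E$ and let $R\to0$. This shows that $K(\lambda t)$, with $\lambda=1/m$, cannot be lowered in Theorem~\ref{TH_main}(B). Letting $t\to\infty$ shows the same for $e$. Using~\eqref{EQ_DW} instead and letting $R\to\infty$, we see that $M(t/\beta)$, with $\beta=m$, cannot be lowered in~(D).

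Now take $m=R=1$. By~\eqref{EQ_kappa}, $U(-1/\kappa)=-1=U(1)$. In other words, $-1/\kappa$ is the point where the Szeg\H o curve $|ze^{1-z}|=1$ meets the negative axis. Let $x>0$ be small, let $t$ be slightly less than $\Lambda(1/x)$, and let $z\in\UH$ be close to $x$. Then $|\psi_t(z)-z|=1+o(1)$, while $d_t(z)\le1/\kappa+o(1)$. So $\kappa$ is best possible in Theorem~\ref{TH_disp}.
\end{example}

\begin{example}\label{EX_kappa}
We repeat the last configuration at infinitely many scales. Put $m_n:=2^{-n^2}$ and $\mu_n:=\sum_{k>n}m_k$. Starting from $\eps_1:=1$, define
$$R_n:=\eps_n\mu_n/m_n,\qquad\eta_n:=e^{-n/\mu_n},\qquad\eps_{n+1}:=\mu_n^2\eta_nR_n.$$
Let $H(z):=\sum_{k\ge1}m_k\log\big(z-(-1)^k\eps_k\big)$, and transfer the semigroup to $\UD$ by the M\"obius map $E$. As $n\to\infty$ through even values,
\begin{equation}\label{EQ_scale}
\frac{U(R_nz)-U(R_n)}{\mu_n}=\log|z|+1-\Re z+o(1)
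\end{equation}
uniformly for $\eta_n\le|z|\le2$. Indeed, the terms with $k>n$ give $\log|z|+O(\mu_n^2)$, and the term $k=n$ gives $1-\Re z+O(\mu_n/m_n)$. The terms with $k<n$ give $O\big(\eps_n/(m_n\eps_{n-1})\big)=O(m_n)$.

Taking $z=i\eta_n$, we see that $U(ir)\to-\infty$ as $r\to0$. Since $\nu(\{0\})=0$, the point $\sigma=1$ is a non-regular fixed point.

Fix $T>0$ and $x\in(0,1)$, and let $n$ be large and even. On $[\eta_nR_n,R_n]$ the function $H'$ is real and $U$ is concave, and $U(xR_n)<U(R_n)$ by~\eqref{EQ_scale}. So $H'>0$ on $[\eta_nR_n,xR_n]$. This interval contains a point $r_n\asymp R_ne^{-T/\mu_n}$ with $U(r_n)+T=U(xR_n)$, and $r_n$ flows to $xR_n$ in time $T$. With $\delta_n:=|1-E(r_n)|\sim r_n$ we get
$$\omega(T,\delta_n)\ge(x+o(1))R_n.$$
On the other hand, by~\eqref{EQ_P} the supremum of $U$ over a half-disk centred at $0$ equals its supremum over the semicircle. So \eqref{EQ_scale} gives
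$$B(\delta_n)+T\le U(xR_n)+o(\mu_n)<U(-R_n/\kappa),$$
and hence $\rho(T,\delta_n)\le R_n/\kappa$. Since $x<1$ is arbitrary, $\limsup_{\delta\to0}\omega(T,\delta)/\rho(T,\delta)=\kappa$ for every $T>0$.
\end{example}

\subsection{Slow moduli and prescribed delay}

\begin{example}
No single modulus of continuity serves all non-regular fixed points. Let $\mu:(0,1]\to(0,\infty)$ be non-decreasing with $\mu(+0)=0$. Choose $1=\eps_1>\eps_2>\dots$ so that $\mu(\eps_{k+1})\le\eps_k/k$ and the numbers $l_k:=\log(\eps_k/\eps_{k+1})$ increase. Let $\nu$ be the symmetric measure on $\{\pm\eps_k:k\ge2\}$ with
$$\nu([-r,r])=1/(kl_k)\quad\text{for }\eps_{k+1}\le r<\eps_k,$$
and let $H(z):=\int\log(z-s)\,d\nu(s)$. The imaginary half-axis is invariant under $(\psi_t)$.

The function $N(r):=\int\log\max\{r,|s|\}\,d\nu(s)$ satisfies $N(\eps_k)-N(\eps_{k+1})=1/k$. By dominated convergence, $U(ir)-N(r)\to0$ as $r\to0$. Therefore $U(ir)\to-\infty$, so the origin is a fixed point. Also $U(i\eps_{k-1})-U(i\eps_{k+1})\to0$. Hence for fixed $T>0$, large $k$ and $r\in[\eps_{k+1},\eps_k]$,
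$$|\psi_T(ir)|\ge\eps_{k-1}\ge(k-1)\mu(r).$$
In the disk this gives $\omega(T,\delta)/\mu(\delta)\to\infty$ as $\delta\to0$, for every $T>0$.
\end{example}

\begin{example}
Every delay $d\in[0,+\infty]$ occurs. Put $\chi(y):=+\infty$ for $|y|\ge1$. For $|y|<1$ put $\chi(y):=1/(1-|y|)$, except that $\chi(1-1/n):=n+\min\{d,n\}$ for integers $n\ge2$. Then $\Omega:=\{x+iy:x>\chi(y)\}$ is a simply connected domain invariant under right translations, so it is the K\oe nigs domain of a semigroup.

This semigroup is of hyperbolic type, because $\Omega$ lies in a horizontal strip \cite[Theorem~2.1]{CD}. Its delay at $\tau$ is $d$. Since the real part is bounded below on $\Omega$, there is no other boundary fixed point. By Theorem~\ref{TH_cluster}, for $d>0$ the unrestricted derivative at $\tau$ does not exist, although $\tau$ is an isolated fixed point.
\end{example}

\end{document}
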